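\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title[Periods and degenerate Gau\ss\ mappings]{Periods and degenerate
Gau\ss\ mappings on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an irreducible subvariety of an abelian variety $X$ in
characteristic zero. By a theorem of Weissauer, the conormal variety of $Y$
fails to dominate $Lie(X)^*$ exactly when $Y$ is invariant under a nonzero
abelian subvariety. We give an elementary proof. Over $\bbC$, the maximum
principle and Baire's theorem produce a nonzero period of $X$ that is tangent
to $Y$ everywhere, and the flow in this direction preserves $Y$.
\end{abstract}

\maketitle

{\bf Introduction}.
Translations trivialize the cotangent bundle of an abelian variety $X$. The
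conormal variety $\Lambda_Y\subset X\times T_0^*(X)$ of an irreducible closed
subvariety $Y\subset X$ therefore comes with a projection
$$ \gamma\colon \Lambda_Y\to T_0^*(X)\ , $$
the Gau\ss\ mapping. One calls $Y$ {\it degenerate} if $A+Y=Y$ for some
abelian subvariety $A\neq 0$. Weissauer [W, theorem 1] proved that $\gamma$ is
dominant if and only if $Y$ is not degenerate. For applications see [W], [CK]
and [JKLM].

In this note we prove the theorem by looking at periods. Write $X=V/L$ over
$\bbC$, and suppose that $\gamma$ is not dominant. Then every conormal vector
$\tau$, viewed as a $1$-form, vanishes along a compact curve. This curve does
not lift to $V$, so $\tau$ annihilates a nonzero vector of $L$. Since $L$ is
countable, one vector $\ell$ serves for all $\tau$. This says that $\ell$ is
tangent to $Y$ everywhere, and so $Y$ is invariant under $\bbC\ell$.

The proof in [W] is an induction on the dimension. It passes through a chain
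of quotients of $X$ and uses results of Abramovich [A] on the translates of
abelian subvarieties contained in $Y$. The shortest earlier proof known to us,
and the closest to ours, is the one given over $\bbC$ by Dutta, Hao and Liu
[DHL, proposition 3.2]. It refines an argument of Hacon and Kov\'acs
[HK, \S 3] for simple $X$ and runs as follows. To a general fiber of $\gamma$
one attaches the abelian subvariety $B$ that it generates. One uses that a
$1$-form vanishing on the fiber also vanishes on $B$, and that $X$ has only
countably many abelian subvarieties, so that $B$ does not move with the fiber.
A comparison of the dimensions of $B$, of the fiber and of the image of
$\gamma$ then forces the fiber to consist of translates of $B$, and from this
one concludes that $Y$ is fibered by $B$.

Our argument dispenses with the generated subvariety $B$, with both facts
about it, and with the comparison of dimensions. It chooses no point in
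general position, and all it needs to know about a fiber is that it contains a
curve. An abelian subvariety appears only in the conclusion, as the identity
component of the stabilizer of $Y$.

Several ideas are borrowed. The starting point, that $\tau$ vanishes along a
fiber of positive dimension, is common to [W], [HK] and [DHL], and [W] credits
it to Ran [R]. Countability is used for abelian subvarieties in [W] and [DHL].
It is also known that a $1$-form on a complex torus which annihilates no
nonzero period has at most isolated zeros on any compact manifold finite over
the torus. This is an observation of Llosa Isenrich and Py [LP], based on work
of Simpson [S] (see also [G]), and lemma 2 is a variant of it. Lemma 1 is
classical. What shortens the proof is to apply Baire's theorem to the
functions $\tau(\ell)$ on the conormal bundle, and then to use the period
$\ell$ itself as a vector field.

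In \S 1 we state the theorem and reduce it to one implication over $\bbC$.
The two lemmas are in \S 2 and \S 3, and \S 4 combines them. The
characteristic of the ground field is not specified in [W]. We take it to be
zero, as [CK] and [JKLM] do, and we show in \S 5 that the statement is false
in every positive characteristic.

\bigskip
{\bf \S 1 Notations and statement of the theorem}.
Let $k$ be an algebraically closed field of characteristic zero, and let $X$
be an abelian variety of dimension $g$ over $k$. We identify all tangent
spaces of $X$ with $V=T_0(X)$ by translation, so that the elements of $V^*$
are the invariant $1$-forms. Let $Y\subset X$ be an irreducible closed
subvariety and $S$ its regular locus. The conormal bundle
$$ \Lambda_S=\{(y,\tau)\in S\times V^* \mid \tau(T_y(Y))=0\} $$
is a vector bundle of rank $g-\dim(Y)$ on $S$, hence a smooth irreducible
variety of dimension $g$. Its closure in $X\times V^*$ is $\Lambda_Y$, and
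$\gamma(y,\tau)=\tau$.

An inclusion $x+Y\subset Y$ is an equality for dimension reasons. So the
stabilizer
$$ \Stab(Y)=\{x\in X\mid x+Y\subset Y\}=\bigcap_{y\in Y}(Y-y) $$
is a Zariski closed subgroup of $X$. Its identity component is an abelian
subvariety. Thus $Y$ is degenerate if and only if $\Stab(Y)$ is infinite.

\medskip
{\bf Theorem 1} (Weissauer). {\it The following two conditions on $Y$ are
equivalent.
\begin{enumerate}
\item[(a)] $\gamma\colon\Lambda_Y\to V^*$ is not dominant.
\item[(b)] $Y$ is degenerate.
\end{enumerate}}

\medskip
{\it The easy implication}. If $A+Y=Y$, then $T_0(A)\subset T_y(Y)$ for all
$y\in S$. Hence the image of $\gamma$ lies in the annihilator of $T_0(A)$,
which is a proper subspace of $V^*$ when $A\neq 0$. So (b) implies (a).

\medskip
{\it Reduction to $k=\bbC$}. The pair $(X,Y)$ is defined over an
algebraically closed subfield $k_0\subset k$ of finite transcendence degree
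over $\mathbb Q$, and $k_0$ embeds into $\bbC$. The formation of $\gamma$
commutes with extensions of algebraically closed fields. So does that of
$\Stab(Y)$, because the intersection above may be taken over the Zariski dense
set $Y(k_0)$. Such extensions therefore affect neither (a) nor (b).

In \S\S 2--4 we accordingly assume $k=\bbC$. We write $\pi\colon V\to X=V/L$
for the universal covering, where $L$ is the period lattice.

\bigskip
{\bf \S 2 A criterion for degeneracy}.
One constant tangent direction suffices.

\medskip
{\bf Lemma 1}. {\it If a vector $v\neq 0$ of $V$ lies in $T_y(Y)$ for all
$y\in S$, then $Y$ is degenerate.}

\medskip
{\it Proof}. Let $y\in S$. The constant vector field $v$ is tangent to the
submanifold $S$, so its integral curve $t\mapsto y+\pi(tv)$ stays in $S$ for
small $t\in\bbC$. The set of all $t$ with $y+\pi(tv)\in Y$ is a closed
analytic subset of $\bbC$ that contains a disc, so it equals $\bbC$. As $S$ is
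dense in $Y$, the infinite group $\pi(\bbC v)$ lies in $\Stab(Y)$. \qed

\bigskip
{\bf \S 3 Periods along the fibers of $\gamma$}.
We use the theorem on fiber dimensions [M, chapter I, \S 8]: every nonempty
fiber of a dominant morphism $P\to Q$ of irreducible varieties has dimension
at least $\dim(P)-\dim(Q)$.

\medskip
{\bf Lemma 2}. {\it Suppose $\gamma$ is not dominant. Then for every
$(y,\tau)\in\Lambda_S$ there is a nonzero $\ell\in L$ with $\tau(\ell)=0$.}

\medskip
{\it Proof}. The closure of $\gamma(\Lambda_S)$ has dimension less than
$g=\dim(\Lambda_S)$. So the fiber of $\Lambda_S$ over $\tau$, which is the set
$$ S_\tau=\{z\in S\mid \tau(T_z(Y))=0\}\ \ni\ y\ , $$
has positive dimension. Choose an irreducible algebraic curve in $S_\tau$, and
let $f\colon C\to Y\subset X$ be the normalization of its closure. The
$1$-form $f^*\tau$ vanishes on the dense subset $f^{-1}(S_\tau)$ of $C$, hence
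$f^*\tau=0$.

Since $C$ is a compact connected Riemann surface, every holomorphic map
$C\to V$ is constant. So $f$ does not lift to $V$. Hence there is a loop $c$
in $C$ such that $f\circ c$ lifts to a path from some $x\in V$ to $x+\ell$,
with $0\neq\ell\in L$. Integrating along this path gives
$\tau(\ell)=\int_c f^*\tau=0$. \qed

\bigskip
{\bf \S 4 End of the proof of theorem 1}.
Assume (a). By lemma 2, the connected complex manifold $\Lambda_S$ is covered
by the zero sets of the countably many holomorphic functions
$$ (y,\tau)\mapsto\tau(\ell)\ ,\qquad 0\neq\ell\in L\ . $$
By Baire's theorem one of these zero sets has an interior point, and then the
corresponding function vanishes identically. For this $\ell$ and any $y\in S$,
every linear form that annihilates $T_y(Y)$ annihilates $\ell$. So
$\ell\in T_y(Y)$ for all $y\in S$, and $Y$ is degenerate by lemma 1. \qed

\bigskip
{\bf \S 5 A counterexample in positive characteristic}.
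Let $k$ now be algebraically closed of characteristic $p>0$. Take an elliptic
curve $E$ defined over $\mathbb F_p$, with Frobenius endomorphism $\varphi$,
and put $X=E\times E$. Let $D\subset X$ be a smooth irreducible very ample
curve. Its genus is $1+D^2/2\geq 2$. At least one of the two projections
$D\to E$ has nonzero differential, say the first. Put
$$ Y=(\mathrm{id}\times\varphi)(D)\ . $$
The morphism $D\to Y$ is bijective. It is also separable, since the first
projection factors through it. Hence it is birational. In particular $Y$ is
not a translate of an elliptic curve, so $Y$ is not degenerate. But
$d\varphi=0$, so the tangent line of $Y$ at a general point is
$T_0(E)\oplus 0$. The image of $\gamma$ is thus the line $0\oplus T_0^*(E)$,
and $\gamma$ is not dominant.

\end{document}
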